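\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\allowdisplaybreaks

\title[A generic compressible two--fluid model]
{Global existence and decay rates for a generic compressible
two--fluid model: a proof by Fourier majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the compressible two--fluid model in $\R^3$ with a common
pressure, constant viscosities and capillarity. Li, Wang, Wu and Zhang
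(arXiv:2108.06974) showed that small solutions are global and found
their optimal decay rates: the $k$--th derivatives of the densities
and velocities decay in $L^2$ like $t^{-\frac34-\frac k2}$, and those
of the fraction densities like $t^{-\frac14-\frac k2}$. Their proof
combines a spectral analysis of the Green matrix, nonlinear energy
estimates and an induction on $k$. We give a short, self--contained
proof which uses none of these. First, we show that all nonlinear terms
have the same form and obey one bilinear estimate. Second, a contraction
in a single norm produces the global solution, together with a pointwise
bound on its Fourier transform whose integration gives all the upper
rates. Finally, the lower bounds are read off from the explicit solution
of the acoustic system. The argument needs one derivative less than the
original and applies to a wider class of data.
\end{abstract}

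\maketitle

\section{Introduction}

\subsection{Background and motivation}
When two immiscible fluids are finely mixed, it is customary to average
over the interface between them. If viscosity and capillarity are
retained, one arrives at the generic two--fluid model (see \cite{BDGG})
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_tR^\pm+\dv(R^\pm u^\pm)=0,\\
&\partial_t(R^\pm u^\pm)+\dv(R^\pm u^\pm\otimes u^\pm)+\alpha^\pm\nabla P
 =\dv(\alpha^\pm\tau^\pm)+\sigma^\pm R^\pm\nabla\Delta R^\pm,\\
&R^\pm=\alpha^\pm\rho^\pm,\qquad \alpha^++\alpha^-=1,\qquad
 P=(\rho^+)^{\gamma^+}=(\rho^-)^{\gamma^-}.
\end{aligned}\right.
\end{equation}
Each phase has a volume fraction $\alpha^\pm$, a density $\rho^\pm$, a
fraction density $R^\pm$, a velocity $u^\pm$ and a viscous stress
\[
\tau^\pm=\mu^\pm(\nabla u^\pm+\nabla^tu^\pm)+\lambda^\pm\dv u^\pm\,\mathrm{Id}.
\]
The coefficients are constants with $\gamma^\pm\ge1$, $\sigma^\pm>0$,
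$\mu^\pm>0$ and $2\mu^\pm+3\lambda^\pm\ge0$. Two features make even the
theory of small solutions delicate:
\begin{itemize}
\item The pressure controls only one combination of $R^+$ and $R^-$.
As a result, the fraction densities decay more slowly than the
velocities.
\item The term $\alpha^\pm\nabla P$ is not a divergence, and it produces
products of these slowly decaying quantities.
\end{itemize}

For density--dependent viscosities, Bresch--Desjardins--Ghidaglia--Grenier
\cite{BDGG} constructed global weak solutions, and Cui--Wang--Yao--Zhu
\cite{CWYZ} obtained decay rates of classical solutions when the two
phases have equal coefficients. Xu--Chi \cite{XC} studied the capillary
model in critical Besov spaces. For general constant coefficients,
Li--Wang--Wu--Zhang \cite{LWWZ} proved global existence with matching
upper and lower decay rates. They expand the eigenvalues and projectors
of a $4\times4$ symbol, treating double eigenvalues separately. They then
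combine the result with a local existence theorem, nonlinear energy
estimates and an induction on the number of derivatives.

More recently, Wu--Wu--Zhang \cite{WWZ} removed the low--frequency
assumption from the existence statement by a nonlinear energy method.
Their decay theorem concerns derivatives of low order and again uses
spectral bounds for the semigroup. For the model without capillarity,
Shou--Wu--Yao--Zhang \cite{SWYZ} replaced spectral analysis by
Littlewood--Paley energy estimates.

The aim of this paper is to derive the main theorem of \cite{LWWZ},
lower bounds included, from one linear and one bilinear inequality.
No result of the works above is used in the proof.

\subsection{New formulation of system \eqref{model} and main results}
The last line of \eqref{model} says that $\rho^\pm=P^{1/\gamma^\pm}$ and
\begin{equation}\label{closure}
R^+P^{-1/\gamma^+}+R^-P^{-1/\gamma^-}=1.
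\end{equation}
For $R^\pm>0$ the left side has a negative derivative in $P$ and runs from
$+\infty$ to $0$. By the analytic implicit function theorem, $P$,
$\rho^\pm$ and $\alpha^\pm$ are real analytic functions of
$(R^+,R^-)\in(0,\infty)^2$, and $\partial P/\partial R^\pm>0$. A bar
denotes the value at $(1,1)$. We put
\[
n^\pm=R^\pm-1,\qquad \beta^\pm=\sqrt{\bar\rho^\mp/\bar\rho^\pm},\qquad
q=\beta^+n^++\beta^-n^-,
\]
write $n=(n^+,n^-)$ and $u=(u^+,u^-)$, and regard \eqref{model} as a system
for $U=(n,u)$ on $\R^3$ with
\begin{equation}\label{data}
U|_{t=0}=(n_0,u_0).
\end{equation}

Our notation is as follows. The Fourier transform is
$\widehat f(\xi)=\int e^{-\ii x\cdot\xi}f\dd x$, the unit ball of
$\R^3_\xi$ is $B$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The symbol
$\partial^j$ stands for any spatial derivative of order $j$. The letter
$C$ denotes constants depending only on $\ell$ and the coefficients of
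\eqref{model}. Finally,
$\varphi_0^\pm(\xi)=\ii\,\xi\cdot\widehat u_0^\pm(\xi)/|\xi|$ is the
Fourier transform of $(-\Delta)^{-1/2}\dv u_0^\pm$.

\begin{Theorem}\label{main}
Let $\ell\ge2$ be an integer. There are constants $\delta_0\in(0,1]$ and
$C_*>0$ with the following property. Suppose that, for some number $K_0>0$,
\begin{equation}\label{small}
\|n_0\|_{H^{\ell+1}}+\|u_0\|_{H^\ell}
+\|(\widehat n_0,\widehat u_0)\|_{L^\infty(B)}\le K_0\le\delta_0 .
\end{equation}
Then \eqref{model}, \eqref{data} has a unique solution
\begin{equation}\label{class}
(n,u)\in C([0,\infty);H^{\ell+1}\times H^\ell)\cap
C^1([0,\infty);H^{\ell-1}\times H^{\ell-2}).
\end{equation}
It belongs to $C^1((0,\infty);H^N)$ for every $N$, and for all $t\ge0$,
\begin{equation}\label{energy}
\|n(t)\|_{H^{\ell+1}}^2+\|(q,u)(t)\|_{H^\ell}^2
+\int_0^t\|(q,\nabla n,u)(s)\|_{H^\ell}^2\dd s\le CK_0^2 .
\end{equation}
Its rates of decay are as follows.
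\begin{itemize}
\item {\bf Upper bounds.} For all $t\ge0$,
\begin{align}
\|\nabla^k(\rho^\pm-\bar\rho^\pm,u^\pm,q)(t)\|_{H^{\ell-k}}
&\le CK_0(1+t)^{-\frac34-\frac k2},&&0\le k\le\ell,\label{up1}\\
\|\nabla^kn^\pm(t)\|_{H^{\ell+1-k}}
&\le CK_0(1+t)^{-\frac14-\frac k2},&&0\le k\le\ell+1.\label{up2}
\end{align}
\item {\bf Lower bounds.} Suppose also that there are $\eta>0$ and a set
$\Gamma\subset\mathbb S^2$ of positive measure such that
\begin{equation}\label{nondeg}
|\widehat n_0^+|+|\widehat n_0^-|+|\varphi_0^+|\le K_0^2,\qquad
|\varphi_0^-|\ge C_*K_0^2
\end{equation}
for almost all $\xi$ with $|\xi|\le\eta$ and $\xi/|\xi|\in\Gamma$. Then
for each integer $k\ge0$ there is $C_0>0$, independent of $t$, such that
for all large $t$,
\begin{align}
\|\nabla^kf(t)\|_{L^2}&\ge C_0(1+t)^{-\frac34-\frac k2}
\quad\text{for each }f\in\{\rho^\pm-\bar\rho^\pm,\,u^\pm,\,q\},\label{low1}\\
\|\nabla^kn^\pm(t)\|_{L^2}&\ge C_0(1+t)^{-\frac14-\frac k2}.\label{low2}
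\end{align}
\end{itemize}
\end{Theorem}

\begin{remark}
We compare this statement with \cite[Theorem 1.1]{LWWZ}.

(i) There $\ell\ge3$ and
$K_0=\|n_0\|_{H^{\ell+1}\cap L^1}+\|u_0\|_{H^\ell\cap L^1}$. This choice
of $K_0$ satisfies the first inequality in \eqref{small}, because
$|\widehat f|\le\|f\|_{L^1}$.

(ii) For the lower bounds, it is assumed there that
$\widehat n_0^\pm=\varphi_0^+=0$ and
$\varphi_0^--K_0^\vartheta\sim|\xi|^{s_0}$ near $\xi=0$, for given
$\vartheta<2$ and $s_0>0$. Then $|\varphi_0^-|\ge K_0^\vartheta/2$ near
the origin. So \eqref{nondeg} holds with $\Gamma=\mathbb S^2$ as soon as
$K_0^{2-\vartheta}\le1/(2C_*)$; smallness of $K_0$ in terms of
$\vartheta$ is used in the same way in \cite[Section 4.3]{LWWZ}.

There is a reason to prefer \eqref{nondeg}. If $u_0^-\in L^1$, then
$\varphi_0^-(r\omega)\to\ii\,\omega\cdot\int u_0^-$ as $r\to0$. This limit
is odd in $\omega$, so no integrable datum meets the condition of
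\cite{LWWZ} literally. Theorem \ref{main} covers that condition for the
non--integrable data allowed by \eqref{small}. It also covers
$n_0=0$, $u_0^+=0$, $u_0^-=\varepsilon v$, where $v\in H^\ell\cap L^1$,
$\int v\ne0$ and $\varepsilon>0$ is small.

(iii) The statement in \cite{LWWZ} lists $n\in C^1([0,\infty);H^\ell)$.
This cannot hold at $t=0$ in general: if $n_0=0$, then
$\partial_tn^\pm(0)=-\dv u_0^\pm$, which need not lie in $H^\ell$. We
prove it on $(0,\infty)$, and with $H^{\ell-1}$ up to $t=0$. Apart from
this necessary correction, every assertion of that theorem is contained
in Theorem \ref{main}.
\end{remark}

We now describe the proof and the origin of its ideas. It is organized
around the vector $W=(q,\nabla n,u)$ and has four steps.

First, we observe that $P=\bar P$ holds \emph{exactly} on the line $q=0$.
After division by $R^\pm$, the pressure term is the gradient of an
enthalpy, which is therefore a multiple of $q$. It follows that every
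nonlinear term contains a factor $W$ on which at least one derivative
acts, either directly or from outside the product. The good behavior of
$q$, and the idea of extracting a derivative from the pressure terms, are
due to \cite{LWWZ}. The exact factorization replaces the separate
estimates made there for $P$ and $\rho^\pm$.

Second, we show that under the linear flow $\widehat W$ decays like the
heat kernel at every frequency. This is the energy method in Fourier
space of \cite{UKS}. The parabolic effect of capillarity is known from
the one--fluid case \cite{DD,CDX}.

Third, we solve the nonlinear problem by contraction in the class
\[
|\widehat W(t,\xi)|\le e^{-\sqrt t|\xi|}M(\xi),\qquad
\langle\xi\rangle^\ell M\in L^2,\quad M\in L^\infty(B).
\]
The upper bounds follow by integration. Time--independent Fourier
majorants go back to Le Jan--Sznitman \cite{LS}, exponential weights to
Foias--Temam \cite{FT}, and their combination through the weight
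$e^{\sqrt t|\xi|}$ to Lemari\'e-Rieusset \cite{LR1,LR2}. Decay was deduced
from analyticity in \cite{OT,BBT}. The works closest in method are
\cite{CDX,TS,KN}, which use such weights for one--fluid Korteweg systems
in Besov, pseudo--measure and Fourier--Besov spaces; \cite{KN} treats zero
sound speed. The point here is that one norm suffices for
\eqref{model}, with no dyadic decomposition. Like those works, we use the
analyticity of the nonlinearities.

In the last step we look only at frequencies $|\xi|^2\le K_0/t$, in the
spirit of Schonbek \cite{Sch}. There viscosity, capillarity and the
nonlinear terms all contribute $O(K_0^2)$ up to time $t$. What remains is
the acoustic system, which is solved by sines and cosines.

\section{Fourier analysis and linear pointwise estimates}

\subsection{Reformulation}
Let $e^\pm=\int_{\bar P}^Pp^{-1/\gamma^\pm}\dd p$ be the enthalpies, so
that $\nabla e^\pm=\nabla P/\rho^\pm$.

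\begin{Lemma}\label{factor}
There are functions $g^\pm,h^\pm$, analytic near $n=0$, and a constant
$a>0$ such that
\[
e^\pm=g^\pm(n)\,q,\qquad \rho^\pm-\bar\rho^\pm=h^\pm(n)\,q,\qquad
g^\pm(0)=a\beta^\pm,\qquad h^\pm(0)>0 .
\]
\end{Lemma}

\begin{proof}
By \eqref{closure}, $P=\bar P$ if and only if
$R^+/\bar\rho^++R^-/\bar\rho^-=1$. Since $1/\bar\rho^++1/\bar\rho^-=1$
and $\beta^\pm=\sqrt{\bar\rho^+\bar\rho^-}/\bar\rho^\pm$, this means
$q=0$. Hence $e^\pm$ and $\rho^\pm-\bar\rho^\pm$ vanish on the line $q=0$.
Their power series in the coordinates $(q,n^-)$ are thus divisible by $q$.
At $n=0$ we have $\mathrm dP=p_0\dd q$ for some $p_0>0$. This gives
$h^\pm(0)>0$ and $g^\pm(0)=p_0/\bar\rho^\pm=a\beta^\pm$, where
$a=p_0/\sqrt{\bar\rho^+\bar\rho^-}$.
\end{proof}

Put $\nu_1^\pm=\mu^\pm/\bar\rho^\pm$,
$\nu_2^\pm=(\mu^\pm+\lambda^\pm)/\bar\rho^\pm$ and
$\nu^\pm=\nu_1^\pm+\nu_2^\pm$; all are positive. Using the mass equations
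and dividing the momentum equations by $R^\pm$, we see that for small $n$
the system \eqref{model} is equivalent to
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn^\pm+\dv u^\pm=F_1^\pm,\\
&\partial_tu^\pm+a\beta^\pm\nabla q-\sigma^\pm\nabla\Delta n^\pm
-\nu_1^\pm\Delta u^\pm-\nu_2^\pm\nabla\dv u^\pm=F_2^\pm,
\end{aligned}\right.
\end{equation}
where $F_1^\pm=-\dv(n^\pm u^\pm)$ and
\[
F_2^\pm=-\nabla\big[(g^\pm(n)-g^\pm(0))q\big]-u^\pm\cdot\nabla u^\pm
+\Big(\frac1{\rho^\pm}-\frac1{\bar\rho^\pm}\Big)\dv\tau^\pm
+\tau^\pm\frac{\nabla\alpha^\pm}{R^\pm}.
\]
We associate with $U=(n,u)$ the vectors
\[
W=(q,\nabla n,u),\qquad V=(n,\nabla n,u),\qquad
\cN=(F_1,\nabla F_1,F_2).
\]
Each component of $\cN=\cN(U)$ is a finite sum of terms
\begin{equation}\label{form}
\partial^i\big(A(V)\,\partial^jw\big),\qquad 1\le i+j\le2,
\end{equation}
where $w$ is a component of $W$ and $A$ is analytic near $0$ with $A(0)=0$.
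Indeed, $(i,j)=(1,0)$ for $F_1$ and $(2,0)$ for $\nabla F_1$, while the four
terms of $F_2$ have $(i,j)=(1,0)$, $(0,1)$, $(0,2)$ and $(0,1)$. Nothing
else about the nonlinear terms will be needed.

\subsection{Linear pointwise estimates}
In this subsection $F_1,F_2$ are given sources. After Fourier
transformation, \eqref{sys} is a linear system of ordinary differential
equations for each $\xi$:
\begin{equation}\label{ode}
\left\{\begin{aligned}
&\partial_t\widehat n^\pm+\ii\xi\cdot\widehat u^\pm=\widehat F_1^\pm,\\
&\partial_t\widehat u^\pm
+\ii\xi\big(a\beta^\pm\widehat q+\sigma^\pm|\xi|^2\widehat n^\pm\big)
+\nu_1^\pm|\xi|^2\widehat u^\pm+\nu_2^\pm\xi(\xi\cdot\widehat u^\pm)
=\widehat F_2^\pm .
\end{aligned}\right.
\end{equation}

\begin{Proposition}\label{linear}
There is $\kappa>0$ such that, for all $\xi\ne0$ and $t\ge0$, the
solutions of \eqref{ode} satisfy
\begin{equation}\label{duhamel}
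|\widehat W(t,\xi)|\le Ce^{-\kappa|\xi|^2t}|\widehat W(0,\xi)|
+C\int_0^te^{-\kappa|\xi|^2(t-s)}|\widehat\cN(s,\xi)|\dd s .
\end{equation}
\end{Proposition}

\begin{proof}
The vector $W$ associated with $(F_1,F_2)$ is
$(\beta^+F_1^++\beta^-F_1^-,\nabla F_1,F_2)$. By Duhamel's formula it
therefore suffices to treat $F_1=F_2=0$. Set
\[
E=a|\widehat q|^2+\sum_\pm\sigma^\pm|\xi|^2|\widehat n^\pm|^2,\qquad
I=\operatorname{Re}\sum_\pm\widehat u^\pm\cdot\overline{\ii\xi\widehat n^\pm}.
\]
Then $E+|\widehat u|^2$ is comparable to $|\widehat W|^2$, and
$|I|\le|\widehat W|^2$. From \eqref{ode} and Young's inequality,
\begin{align*}
\partial_t\big(E+|\widehat u|^2\big)
&=-2\sum_\pm\big(\nu_1^\pm|\xi|^2|\widehat u^\pm|^2
+\nu_2^\pm|\xi\cdot\widehat u^\pm|^2\big),\\
\partial_tI&=-|\xi|^2E+\sum_\pm\Big(|\xi\cdot\widehat u^\pm|^2
-\nu^\pm|\xi|^2\operatorname{Re}\,\widehat u^\pm\cdot
\overline{\ii\xi\widehat n^\pm}\Big)\\
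&\le-\tfrac12|\xi|^2E+C|\xi|^2|\widehat u|^2 .
\end{align*}
For a small fixed $\varepsilon>0$, the function
$\mathcal E=E+|\widehat u|^2+\varepsilon I$ is thus comparable to
$|\widehat W|^2$ and obeys
$\partial_t\mathcal E\le-2\kappa|\xi|^2\mathcal E$ for some $\kappa>0$.
\end{proof}

\section{Pointwise estimates for the nonlinear system}

We work with real functions $f(t,x)$, $t\ge0$, such that
$\widehat f(t,\xi)$ is measurable in $\xi$ and, for almost every $\xi$,
continuous in $t$. The \emph{majorant} of $f$ is
\[
f^*(\xi)=\sup_{t\ge0}e^{\sqrt t|\xi|}|\widehat f(t,\xi)| .
\]
For functions of $\xi$ we use the norms
\[
|M|_\ell=\|\langle\xi\rangle^\ell M\|_{L^2},\qquad
\|M\|_Y=|M|_\ell+\|M\|_{L^\infty(B)} .
\]
We shall use three elementary inequalities:
\begin{equation}\label{basic}
(fg)^*\le f^**g^*,\qquad
\|M*M'\|_Y\le C|M|_\ell|M'|_\ell,\qquad
\big|(1+|\xi|^{-1})M\big|_\ell\le C\|M\|_Y .
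\end{equation}
The first follows from $|\xi|\le|\xi-\zeta|+|\zeta|$, the second is
Lemma \ref{product}, and the third holds because $|\xi|^{-1}\in L^2(B)$.

Let $\cA$ be the space with norm $|f^*|_\ell$, and let $X$ be the space of
all $U=(n,u)$ for which
\[
\|U\|_X=\|W^*\|_Y<\infty .
\]
Since $|\widehat n|\le|\widehat W|/|\xi|$, the third inequality in
\eqref{basic} gives
\begin{equation}\label{VW}
|V^*|_\ell\le C\|U\|_X .
\end{equation}
Both spaces are complete, because for an absolutely convergent series the
Fourier transforms converge uniformly in $t$ at almost every $\xi$. By
dominated convergence,
\begin{equation}\label{embed}
\cA\subset C([0,\infty);H^\ell)\cap C((0,\infty);H^N)
\quad\text{for every }N.
\end{equation}
For the same reason, if $f,w\in\cA$ and $j\le2$, then
$\widehat{f\partial^jw}(t,\xi)$ is continuous in $t$. By \eqref{basic},
$\cA$ is an algebra.

In view of \eqref{duhamel}, the quantity to be estimated is
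\[
\cD[G](\xi)=\sup_{t\ge0}e^{\sqrt t|\xi|}
\int_0^te^{-\kappa|\xi|^2(t-s)}|\widehat G(s,\xi)|\dd s .
\]

\begin{Lemma}\label{bilinear}
If $1\le i+j\le2$, then
$\|\cD[\partial^i(f\,\partial^jw)]\|_Y\le C|f^*|_\ell\|w^*\|_Y$.
\end{Lemma}

\begin{proof}
Let $0<r\le L$. For $0\le s\le t$ we have
\[
r\sqrt t\le r\sqrt s+r\sqrt{t-s}
\le r\sqrt s+\frac\kappa2r^2(t-s)+\frac1{2\kappa}.
\]
Consequently
\begin{equation}\label{time}
\begin{aligned}
e^{r\sqrt t}\int_0^te^{-\kappa r^2(t-s)}e^{-L\sqrt s}\dd s
&\le C\int_0^te^{-\frac\kappa2r^2(t-s)}e^{-(L-r)\sqrt s}\dd s\\
&\le\frac C{\max\{r,L-r\}^2}\le\frac C{L^2},
\end{aligned}
\end{equation}
where the second step is obtained by dropping either exponential.

Now take $r=|\xi|$ and $L=|\xi-\zeta|+|\zeta|$. The Fourier transform of
$\partial^i(f\partial^jw)$ at $(s,\xi)$ is bounded by
\[
\int|\xi|^i|\zeta|^je^{-L\sqrt s}f^*(\xi-\zeta)\,w^*(\zeta)\dd\zeta .
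\]
Since $L\ge\max\{|\xi|,|\zeta|\}$, we have
$|\xi|^i|\zeta|^jL^{-2}\le L^{i+j-2}\le1+|\zeta|^{-1}$. Hence
\eqref{time} and Tonelli's theorem yield
\[
\cD[\partial^i(f\,\partial^jw)]\le C\,f^**\big((1+|\cdot|^{-1})w^*\big),
\]
and the lemma follows from \eqref{basic}.
\end{proof}

\begin{Lemma}\label{nonlinear}
If $\varepsilon$ is small enough and
$\|U\|_X,\|\widetilde U\|_X\le\varepsilon$, then
\[
\big\|\cD[\cN(U)-\cN(\widetilde U)]\big\|_Y
\le C\varepsilon\|U-\widetilde U\|_X .
\]
\end{Lemma}

\begin{proof}
For each term \eqref{form} we write
\begin{equation}\label{split}
A(V)\partial^jw-A(\widetilde V)\partial^j\widetilde w
=\big(A(V)-A(\widetilde V)\big)\partial^jw
+A(\widetilde V)\,\partial^j(w-\widetilde w).
\end{equation}
By \eqref{VW} and Lemma \ref{compose}, the norms in $\cA$ of
$A(V)-A(\widetilde V)$ and $A(\widetilde V)$ are at most
$C\|U-\widetilde U\|_X$ and $C\varepsilon$, respectively. It remains to
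apply Lemma \ref{bilinear}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of global existence and uniqueness}
For small $U\in X$, let $\Phi(U)$ be the solution of \eqref{ode} with
sources $F_1(U),F_2(U)$ and data \eqref{data}. Since
$\sqrt t|\xi|-\kappa|\xi|^2t\le1/(4\kappa)$, Proposition \ref{linear} and
\eqref{small} give $\|\Phi(0)\|_X\le C_1K_0$. Put $\varepsilon=2C_1K_0$. On
the closed ball of radius $\varepsilon$ in $X$, Proposition \ref{linear}
and Lemma \ref{nonlinear} give
\[
\|\Phi(U)-\Phi(\widetilde U)\|_X\le C\varepsilon\|U-\widetilde U\|_X
\le\tfrac12\|U-\widetilde U\|_X ,
\]
provided $\delta_0$ is small. So $\Phi$ maps this ball into itself and has
a fixed point $U$ there. It satisfies
\begin{equation}\label{key}
\|W^*\|_Y\le CK_0,\qquad \|\cD[\cN(U)]\|_Y\le CK_0^2 .
\end{equation}
By \eqref{VW} and \eqref{embed}, $V$ and all the functions $A(V)$ lie in
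$C([0,\infty);H^\ell)$ and in $C((0,\infty);H^N)$ for every $N$. Also
$\|n\|_{L^\infty}\le CK_0$, so $R^\pm\ge\frac12$ and $U$ solves
\eqref{model}. The equations \eqref{sys} and Lemma \ref{product} now give
the stated regularity of $\partial_tU$.

To prove uniqueness, let $\widetilde U$ be any solution in the class
\eqref{class} with the same data. It suffices to show that if
$U(t_0)=\widetilde U(t_0)$, then the two agree on $J=[t_0,t_0+T]$ for some
$T\in(0,1]$. By continuity, $V$ and $\widetilde V$ are bounded by $CK_0$ in
$H^2$ on $J$ when $T$ is small. For $i+j\le2$, Lemma \ref{product} gives
$\|\partial^i(f\partial^jw)\|_{L^2}\le C\|f\|_{H^2}\|w\|_{H^2}$. With
\eqref{split} and Lemma \ref{compose}, we get
\[
\|\cN(U)-\cN(\widetilde U)\|_{L^2}\le CK_0\|V-\widetilde V\|_{H^2}
\quad\text{on }J .
\]
Apply \eqref{duhamel} to $U-\widetilde U$, starting at $t_0$. Since
$\int_0^1e^{-\kappa|\xi|^2s}\dd s\le C\langle\xi\rangle^{-2}$, Young's
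inequality in time and Plancherel's theorem yield
\[
\|W-\widetilde W\|_{L^2(J;H^2)}\le CK_0\|V-\widetilde V\|_{L^2(J;H^2)} .
\]
Integration of the mass equations gives
$\|n-\widetilde n\|_{L^2(J;L^2)}\le CT\|V-\widetilde V\|_{L^2(J;H^2)}$.
Adding the two estimates, we find
\[
\|V-\widetilde V\|_{L^2(J;H^2)}
\le C(K_0+T)\|V-\widetilde V\|_{L^2(J;H^2)} .
\]
Thus $U=\widetilde U$ on $J$ if $\delta_0$ and $T$ are small.

\subsection{Proof of upper bounds on decay rates}
By Lemma \ref{factor}, Lemma \ref{compose} and \eqref{basic},
\begin{equation}\label{rho}
\big\|\big(\rho^\pm-\bar\rho^\pm-h^\pm(0)q\big)^*\big\|_Y
=\big\|\big((h^\pm(n)-h^\pm(0))q\big)^*\big\|_Y\le CK_0^2 .
\end{equation}
Hence $\|f^*\|_Y\le CK_0$ both for $f=W$ and for
$f=\rho^\pm-\bar\rho^\pm$. We insert
$|\widehat f(t,\xi)|\le e^{-\sqrt t|\xi|}f^*(\xi)$ into Plancherel's formula
and integrate over $B$ and its complement. For $0\le k\le\ell$ this gives
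\[
\|\nabla^kf(t)\|_{H^{\ell-k}}^2
\le CK_0^2\Big(\int_B|\xi|^{2k}e^{-2\sqrt t|\xi|}\dd\xi+e^{-2\sqrt t}\Big)
\le CK_0^2(1+t)^{-\frac32-k}.
\]
This proves \eqref{up1}. It also proves \eqref{up2} for $k\ge1$, because
$\nabla n$ is part of $W$. Since $|\widehat n|\le|\widehat W|/|\xi|$, the
same computation with $|\xi|^{-2}$ in place of $|\xi|^{2k}$ gives
\eqref{up2} for $k=0$. Finally, \eqref{energy} follows from the case $k=0$
of these bounds, as $(1+t)^{-3/2}$ is integrable.

\subsection{Proof of lower bounds on decay rates}
Let $b=(\beta^+)^2+(\beta^-)^2$, $c=\sqrt{ab}$ and $r_t=\sqrt{K_0/t}$, and
define
\[
S_t=\Big\{r\omega:\ \omega\in\Gamma,\quad \frac{r_t}2\le r\le r_t,\quad
crt\in\Big[\frac\pi4,\frac\pi2\Big]+2\pi\mathbb Z\Big\}.
\]
As $r$ runs over $[r_t/2,r_t]$, the phase $crt$ sweeps an interval of
length $\frac c2\sqrt{K_0t}$, which tends to infinity. So for large $t$,
\begin{equation}\label{measure}
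|S_t|\ge\frac{|\Gamma|}{128}\,r_t^3,\qquad r_t\le\min\{1,\eta\},\qquad
rt\ge\max\{1,2/c\}\ \text{ on }S_t .
\end{equation}
The statements below hold for almost every $\xi=r\omega\in S_t$, with
constants that do not depend on $t$, $\xi$ or the data.

Put $\varphi^\pm=\ii\,\omega\cdot\widehat u^\pm$. By \eqref{ode},
\begin{equation}\label{acoustic}
\begin{aligned}
\partial_s\widehat n^\pm+r\varphi^\pm&=\widehat F_1^\pm,\\
\partial_s\varphi^\pm-a\beta^\pm r\,\widehat q
&=\ii\,\omega\cdot\widehat F_2^\pm-\nu^\pm r^2\varphi^\pm
+\sigma^\pm r^3\widehat n^\pm .
\end{aligned}
\end{equation}
Since $r^2t\le K_0\le1$, it follows from \eqref{key} that the right sides
have $L^1(0,t)$ norm at most
\[
C\,\cD[\cN(U)](\xi)+Cr^2t\,W^*(\xi)\le CK_0^2 .
\]
Let $\psi=\beta^+\varphi^++\beta^-\varphi^-$ and
$\chi=\beta^-\varphi^+-\beta^+\varphi^-$. Up to sources of that size,
\[
\partial_s(c\widehat q)=-cr\,\psi,\qquad
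\partial_s\psi=cr\,(c\widehat q),\qquad \partial_s\chi=0 .
\]
The flow of this system is a rotation. Hence the sources, and the data
$\widehat n_0^\pm,\varphi_0^+$ bounded in \eqref{nondeg}, change the
solution on $[0,t]$ only by $O(K_0^2)$. With $z=\varphi_0^-(\xi)$, we
obtain $\psi=\beta^-z\cos(crs)+O(K_0^2)$ and $\chi=-\beta^+z+O(K_0^2)$.
Recalling that $\beta^+\beta^-=1$, we have for $0\le s\le t$
\begin{align*}
c\,\widehat q(s)&=-\beta^-z\sin(crs)+O(K_0^2),\\
b\,\varphi^+(s)&=-z\big(1-\cos(crs)\big)+O(K_0^2),\\
b\,\varphi^-(s)&=z\big((\beta^+)^2+(\beta^-)^2\cos(crs)\big)+O(K_0^2).
\end{align*}
Integrating the first equation of \eqref{acoustic} and using $rt\ge1$, we
also get
\begin{align*}
b\,\widehat n^+(t)&=z\big(rt-c^{-1}\sin(crt)\big)+O(K_0^2\,rt),\\
b\,\widehat n^-(t)&=-z\big((\beta^+)^2rt+(\beta^-)^2c^{-1}\sin(crt)\big)
+O(K_0^2\,rt).
\end{align*}

On $S_t$ we have $\sin(crt)\ge2^{-1/2}$, $0\le\cos(crt)\le2^{-1/2}$ and
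$c^{-1}\le rt/2$. Moreover $|\widehat u^\pm|\ge|\varphi^\pm|$, and by
\eqref{rho} the Fourier transform of $\rho^\pm-\bar\rho^\pm$ is
$h^\pm(0)\widehat q+O(K_0^2)$. So there are constants $c_1,C_2>0$ such that,
at time $t$ and on $S_t$,
\[
\min\Big\{|\widehat q|,\ |\widehat u^\pm|,\
\big|\widehat{\rho^\pm-\bar\rho^\pm}\big|,\
\frac{|\widehat n^\pm|}{rt}\Big\}\ge c_1|z|-C_2K_0^2 .
\]
We choose $C_*=(C_2+1)/c_1$. By \eqref{nondeg}, the right side is then at
least $K_0^2$. For $f$ as in \eqref{low1}, Plancherel's theorem and
\eqref{measure} give
\[
\|\nabla^kf(t)\|_{L^2}\ge(2\pi)^{-\frac32}K_0^2\,(r_t/2)^k|S_t|^{\frac12}
\ge C_0\,t^{-\frac34-\frac k2}.
\]
For $n^\pm$ the same bound holds with the additional factor
$r_tt/2=\frac12\sqrt{K_0t}$. This proves \eqref{low1} and \eqref{low2},
and Theorem \ref{main} follows. \qed

\appendix
\section{Analytic tools}

We record two standard facts, with their proofs.

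\begin{Lemma}\label{product}
Let $\ell\ge2$. Then $\|M*M'\|_Y\le C|M|_\ell|M'|_\ell$. Moreover,
$\|fg\|_{H^j}\le C\|f\|_{H^\ell}\|g\|_{H^j}$ for $0\le j\le\ell$.
\end{Lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives
$\|M*M'\|_{L^\infty}\le\|M\|_{L^2}\|M'\|_{L^2}$ and, as $\ell>\frac32$,
$\|M\|_{L^1}\le C|M|_\ell$. From
$\langle\xi\rangle^\ell\le C(\langle\xi-\zeta\rangle^\ell+\langle\zeta\rangle^\ell)$
and Young's inequality,
\[
|M*M'|_\ell\le C\big(|M|_\ell\|M'\|_{L^1}+\|M\|_{L^1}|M'|_\ell\big).
\]
This proves the first claim, and the second for $j=\ell$. The case $j=0$
follows from $H^\ell\subset L^\infty$, and the others by interpolation.
\end{proof}

\begin{Lemma}\label{compose}
Let $Z$ be $\cA$ or $H^2$, and let $A$ be real analytic near
$0\in\R^m$ with $A(0)=0$. If $V,\widetilde V\in Z^m$ are small enough, then
$A(V),A(\widetilde V)\in Z$ and
\[
\|A(V)-A(\widetilde V)\|_Z\le C\|V-\widetilde V\|_Z .
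\]
In particular, $\|A(V)\|_Z\le C\|V\|_Z$.
\end{Lemma}

\begin{proof}
The space $Z$ is complete, embeds in $L^\infty$, and satisfies
$\|fg\|_Z\le C\|f\|_Z\|g\|_Z$. If the norms of $V$ and $\widetilde V$ are
at most $\varepsilon$, then telescoping gives
$\|V^\theta-\widetilde V^\theta\|_Z
\le|\theta|(C\varepsilon)^{|\theta|-1}\|V-\widetilde V\|_Z$
for every multi--index $\theta\ne0$. Multiply by the absolute values of the
Taylor coefficients of $A$ and sum. The series converges when
$\varepsilon$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBT} H. Bae, A. Biswas, E. Tadmor, Analyticity and decay
estimates of the Navier--Stokes equations in critical Besov spaces,
Arch. Ration. Mech. Anal. 205 (2012), 963--991.

\bibitem{BDGG} D. Bresch, B. Desjardins, J.-M. Ghidaglia, E. Grenier,
Global weak solutions to a generic two--fluid model,
Arch. Ration. Mech. Anal. 196 (2010), 599--629.

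\bibitem{CDX} F. Charve, R. Danchin, J. Xu, Gevrey analyticity and decay
for the compressible Navier--Stokes system with capillarity,
arXiv:1805.01764.

\bibitem{CWYZ} H. Cui, W. Wang, L. Yao, C. Zhu, Decay rates for a
nonconservative compressible generic two--fluid model,
SIAM J. Math. Anal. 48 (2016), 470--512.

\bibitem{DD} R. Danchin, B. Desjardins, Existence of solutions for
compressible fluid models of Korteweg type,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 97--133.

\bibitem{FT} C. Foias, R. Temam, Gevrey class regularity for the solutions
of the Navier--Stokes equations, J. Funct. Anal. 87 (1989), 359--369.

\bibitem{KN} T. Kobayashi, R. Nakasato, Analyticity and asymptotic behavior
of solutions to the compressible Navier--Stokes--Korteweg equations with
the zero sound speed in scaling critical spaces, arXiv:2506.01573.

\bibitem{LS} Y. Le Jan, A.-S. Sznitman, Stochastic cascades and
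3--dimensional Navier--Stokes equations,
Probab. Theory Related Fields 109 (1997), 343--366.

\bibitem{LR1} P. G. Lemari\'e-Rieusset, Une remarque sur l'analyticit\'e des
solutions milds des \'equations de Navier--Stokes dans $\R^3$,
C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 183--186.

\bibitem{LR2} P. G. Lemari\'e-Rieusset, The Navier--Stokes Problem in the
21st Century, CRC Press, Boca Raton, 2016.

\bibitem{LWWZ} Y. Li, H. Wang, G. Wu, Y. Zhang, Global existence and decay
rates for a generic compressible two--fluid model, arXiv:2108.06974.

\bibitem{OT} M. Oliver, E. S. Titi, Remark on the rate of decay of higher
order derivatives for solutions to the Navier--Stokes equations in $\R^n$,
J. Funct. Anal. 172 (2000), 1--18.

\bibitem{Sch} M. E. Schonbek, Large time behaviour of solutions to the
Navier--Stokes equations,
Comm. Partial Differential Equations 11 (1986), 733--763.

\bibitem{SWYZ} L.-Y. Shou, J. Wu, L. Yao, Y. Zhang, The non--conservative
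compressible two--fluid system with common pressure: global existence and
sharp time asymptotics, arXiv:2502.05419.

\bibitem{TS} A. Tendani Soler, Analytic regularity for
Navier--Stokes--Korteweg model on pseudo--measure spaces, arXiv:2203.05370.

\bibitem{UKS} T. Umeda, S. Kawashima, Y. Shizuta, On the decay of solutions
to the linearized equations of electro--magneto--fluid dynamics,
Japan J. Appl. Math. 1 (1984), 435--457.

\bibitem{WWZ} G. Wu, Y. Wu, Y. Zhang, Global well--posedness and critical
stability for a generic compressible two--fluid model, arXiv:2611.39417.

\bibitem{XC} F. Xu, M. Chi, The unique global solvability and optimal time
decay rates for a multi--dimensional compressible generic two--fluid model
with capillarity effects, arXiv:1912.05169.

\end{thebibliography}

\end{document}
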